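\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\def\pf{\medskip\noindent {\bf Proof.}~~}
\def\dfn#1{{\sl #1}}
\newcommand{\less}{\backslash}
\newcommand{\eop}{\hfill\vrule height3pt width6pt depth2pt\medskip}

\begin{document}
\title{Coloring graphs with no $K_7$, $K_8$ or $K_9$ minor:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolek and Song, extending work of Albar and Gon\c calves, proved that $2t-6$
colors suffice for graphs with no $K_t$ minor when $t\in\{7,8,9\}$. The known
edge bounds for such graphs give a vertex of degree $2t-5$ in a minimal
counterexample, and the task is to find a $K_t$ minor around this vertex. We
replace the case analysis of its neighborhood by a single exchange argument.
Apart from the edge bounds, the proof is self-contained, and it works in the same
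way for all $t\ge6$. It therefore also gives Rolek and Song's conditional theorem
for larger $t$.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. The notation
$G>H$ means that $G$ has an $H$ \dfn{minor}, that is, some subgraph of $G$ can be
contracted to $H$. The theorem studied here grew out of a conjecture of
Hadwiger~\cite{hc}.

\begin{conj}\label{hc}
For each $t\ge2$, a graph with no $K_t$ minor has chromatic number at most $t-1$.
\end{conj}

Hadwiger~\cite{hc} and Dirac~\cite{Dirac1952} settled the cases $t\le4$. The
cases $t=5$ and $t=6$ were reduced to the Four Color Theorem by
Wagner~\cite{wagner} and by Robertson, Seymour and Thomas~\cite{RST},
respectively. For large $t$, both counterexamples and a linear upper bound were
announced in 2026; see Postle and Wood~\cite{PW} for an account. For $t=7$, recent
preprints show that six colors suffice if the forbidden minor is $K_7$ with two
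edges deleted~\cite{DNR} or with one edge deleted~\cite{Erg,KS}. When $K_7$, $K_8$
or $K_9$ itself is forbidden, the best bounds we know of are the following. The
cases $t=7,8$ were first obtained, with the aid of a computer, by Albar and
Gon\c calves~\cite{AG}.

\begin{thm}\label{main} (Rolek and Song~\cite{RS})
Let $t\in\{7,8,9\}$. If $G$ has no $K_t$ minor, then $\chi(G)\le 2t-6$.
\end{thm}

Call a graph \dfn{$k$-contraction-critical} if it has chromatic number $k$ and all
its proper minors have smaller chromatic number. A minor-minimal counterexample to
Theorem~\ref{main} is $(2t-5)$-contraction-critical, and the extremal function for
$K_t$ minors (Theorem~\ref{edges} below) shows that it has a vertex of degree at
most $2t-5$. We take this first step from the earlier proofs unchanged. What then
has to be proved is the following statement, which is implicit
in~\cite[Section~5]{RS}.

\begin{thm}\label{local}
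Let $t\ge6$. If a $(2t-5)$-contraction-critical graph $G$ has a vertex $x$ of
degree at most $2t-5$, then $G>K_t$.
\end{thm}

Rolek and Song gave two arguments. The first, for $t\in\{7,8,9\}$, shows that every
graph with $2t-5$ vertices and independence number two has a $K_{t-2}\cup K_1$
minor~\cite[Lemma~2.5]{RS}. This takes a case analysis of disjoint induced paths
and of the minimum degree, with special steps for $t=7$ and $t=9$. The
second~\cite[Theorem~5.2]{RS} determines the chromatic number of the neighborhood
of $x$ and bounds its minimum degree. It needs several different constructions of
a $K_t$ minor, one of which deals with two intersecting Kempe chains.

Our proof looks only at a maximum clique $K$ of the neighborhood. Unless $K$ is so
large that the minor is immediate, we split the other neighbors of $x$ into an
induced path on three vertices, some non-adjacent pairs, and a nonempty remainder.
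One exchange shows that a smallest remainder has fewer vertices than $K$
(Lemma~\ref{split}), and the $K_t$ minor can be read off from this partition.

The partition and the exchange are the contribution of this paper; the pieces from
which the minor is built are known. Albar and Gon\c calves~\cite{AG} already
combined a clique, a contracted induced path, and Kempe chains leaving a single
vertex. Joining several non-adjacent pairs by disjoint Kempe chains is the method
of Rolek and Song~\cite{RS}.
\medskip

We write $d(x)$ for the degree of a vertex $x$, and $N(x)$ both for the set of its
neighbors and for the subgraph they induce. Let $N[x]=N(x)\cup\{x\}$, and let
$\alpha$ denote the independence number. A \dfn{missing edge} is a pair of distinct
non-adjacent vertices. In the next lemma, part (i) goes back to
Dirac~\cite{dirac2} and part (ii) is a form of~\cite[Lemma~1.7]{RS}. We include the
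standard proof.

\begin{lem}\label{kempe}
Let $G$ be a $k$-contraction-critical graph with no $K_k$-subgraph, and let $x$ be
a vertex with $d(x)\le k$. Then the following hold.
\begin{itemize}
\item[(i)] $d(x)=k$ and $\alpha(N(x))=2$.
\item[(ii)] Given a missing edge $uv$ of $N(x)$, we can choose, for all distinct
$a,b\in N(x)\less\{u,v\}$, a path $P_{ab}$ from $a$ to $b$ with no internal vertex
in $N[x]$, so that $P_{ab}$ and $P_{a'b'}$ are vertex-disjoint whenever
$\{a,b\}\cap\{a',b'\}=\emptyset$.
\end{itemize}
\end{lem}

\pf The graph $G\less x$ is $(k-1)$-colorable and $G$ is not. Hence
\medskip

\noindent ($*$) every $(k-1)$-coloring of $G\less x$ uses all $k-1$ colors on
$N(x)$.
\medskip

In particular $d(x)\ge k-1$, and so $N(x)$ is not a clique. Let $S\subseteq N(x)$
be any independent set with $|S|\ge2$. Contract $S\cup\{x\}$ to one vertex, color
the resulting minor with $k-1$ colors, and give all of $S$ the color of the new
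vertex. This is a proper coloring $c$ of $G\less x$, and ($*$) gives
\[ k-1=|c(N(x))|\le d(x)-|S|+1\le k-1. \]
Thus $d(x)=k$ and $|S|=2$, which proves (i). Moreover, no vertex of $N(x)\less S$
shares its color with another vertex of $N(x)$.

For (ii), take $S=\{u,v\}$, and consider the subgraph of $G\less x$ induced by the
colors $c(a)$ and $c(b)$. It meets $N(x)$ only in $a$ and $b$. These two vertices
lie in the same component, for otherwise exchanging the two colors on the component
of $a$ would contradict ($*$). Let $P_{ab}$ be a path joining them in this
component. Paths with no common end have no common color, and so are
vertex-disjoint. \eop

Some further terminology will be convenient. The number of vertices of a graph $H$
is $|H|$, and a \dfn{$3$-path} is a path on three vertices. A vertex is
\dfn{complete} to a set if it is adjacent to every member of the set. Two disjoint
vertex sets are \dfn{adjacent} if some edge joins them. Thus $G>K_t$ whenever $G$
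has $t$ connected vertex sets that are pairwise disjoint and pairwise adjacent.

\section{Proof of Theorem~\ref{main}: partitioning a neighborhood}\label{Kt}

We quote the same edge bounds as~\cite{RS}, and use them only to find one vertex of
small degree.

\begin{thm}\label{edges}
Let $G$ be a graph with $n\ge t$ vertices and no $K_t$ minor. Then $G$ has at most
\begin{itemize}
\item[(i)] $5n-15$ edges if $t=7$ (Mader~\cite{mader});
\item[(ii)] $6n-20$ edges if $t=8$ (J\o rgensen~\cite{Jor});
\item[(iii)] $7n-27$ edges if $t=9$ (Song and Thomas~\cite{ST}).
\end{itemize}
\end{thm}

In fact, \cite{Jor} and~\cite{ST} list all such graphs with at least $6n-20$ and
$7n-27$ edges, respectively, and each listed graph has exactly that many edges. The
proof in~\cite{ST} is computer-assisted.
\medskip

The next lemma is the new step. The observation in the first paragraph of its proof
is also used in~\cite[Lemma~2.5]{RS}.

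\begin{lem}\label{split}
Let $H$ be a graph with $\alpha(H)=2$, and let $K$ be a maximum clique of $H$. If
$3\le|K|<|H|/2$, then $V(H)\less K$ can be partitioned into an induced $3$-path,
some number $m\ge0$ of missing edges, and a set $R$ with $0<|R|<|K|$.
\end{lem}

\pf Suppose that $H\less K$ has no induced $3$-path. Then its components are
complete, and there are at most two of them. So $V(H)\less K$ consists of two
cliques $A$ and $B$, one possibly empty, with no edge between them. As
$\alpha(H)=2$, each vertex of $K$ is complete to $A$ or to $B$. Hence $V(H)$ is the
union of two cliques, contrary to $|K|<|H|/2$.

Thus $H\less K$ has an induced $3$-path. Since $|H\less K|\ge4$, we can partition
$V(H)\less K$ into an induced $3$-path, zero or more missing edges, and a nonempty
set $R$. Among all such partitions choose one with $|R|$ minimum, and let its
$3$-path be $uyv$, with ends $u$ and $v$.

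Suppose that $|R|\ge|K|\ge3$. Then $R$ is a clique, since otherwise we could split
off another missing edge. It is therefore a maximum clique, so $u$ has a
non-neighbor $u'\in R$ and $v$ has a non-neighbor $v'\in R$. Every vertex of $R$ is
adjacent to $u$ or $v$, because $\alpha(H)=2$; in particular $u'\ne v'$. Choose
$w\in R\less\{u',v'\}$, and assume by symmetry that $w$ is adjacent to $u$. Now
replace the parts
\[ \{u,y,v\},\quad R \qquad\text{by}\qquad
   \{u,w,u'\},\quad \{v,v'\},\quad (R\less\{u',v',w\})\cup\{y\}. \]
Here $uwu'$ is an induced $3$-path, $vv'$ is a missing edge, and the last set is
nonempty and smaller than $R$. This contradicts the choice of the partition. \eop

\noindent {\bf Proof of Theorem~\ref{local}.}~~Suppose that $G$ has no $K_t$ minor.
Since $2t-5>t$, Lemma~\ref{kempe} applies with $k=2t-5$, and so $d(x)=2t-5\ge7$ and
$\alpha(N(x))=2$. Let $K$ be a maximum clique of $N(x)$. Any six vertices include a
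triangle or an independent set of size three, so $|K|\ge3$. We first check that
\medskip

\noindent (1) $|K|\le t-3$.

\pf If not, then $|K|=t-2$, because $K\cup\{x\}$ is a clique. Fix
$z\in N(x)\less K$. For each $w\in K$, the set $N(x)\less\{z,w\}$ has $2t-7>|K|$
vertices, and so contains a missing edge. Lemma~\ref{kempe}(ii) then gives a path
$Q_w$ from $z$ to $w$ with no internal vertex in $N[x]$. The union of the paths
$Q_w\less w$ is connected, avoids the clique $K\cup\{x\}$, and contains a neighbor
of each of its $t-1$ vertices. Thus $G>K_t$, a contradiction. \eop

By (1) and Lemma~\ref{split}, we can partition $N(x)\less K$ into an induced
$3$-path $uyv$, missing edges $a_1b_1,\dots,a_mb_m$, and a set $R$ with
$0<|R|<|K|$. Then
\[ 2t-5=|K|+3+2m+|R|\le 2(|K|+m)+2, \]
and since $|K|+m$ is an integer,
\medskip

\noindent (2) $|K|+m+3\ge t$.
\medskip

Choose $z\in R$, take the paths given by Lemma~\ref{kempe}(ii) for the missing edge
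$uv$, and put
\[ Z=\bigcup_{w\in K}V(P_{zw}\less w),\qquad B_0=\{u,y,v\},\qquad
   B_i=V(P_{a_ib_i})\quad(1\le i\le m). \]
Consider the $|K|+m+3$ connected sets
\[ \{x\},\qquad \{w\}\ \ (w\in K),\qquad Z,\qquad B_0,B_1,\dots,B_m. \]
They are pairwise disjoint by Lemma~\ref{kempe}(ii). Every set other than $\{x\}$
meets $N(x)$, and so is adjacent to $\{x\}$. Each of $B_0,\dots,B_m$ contains both
ends of a missing edge of $N(x)$. As $\alpha(N(x))=2$, every other vertex of $N(x)$
is adjacent to one of these ends, and so each $B_i$ is adjacent to all the other
sets. Finally, $K$ is a clique and each of its vertices has a neighbor in $Z$.
Hence the sets are pairwise adjacent, and $G>K_t$ by (2), a contradiction. \eop

\noindent {\bf Proof of Theorem~\ref{main}.}~~Let $G$ be a minor-minimal
counterexample. Then $G$ is $(2t-5)$-contraction-critical, and $|G|\ge2t-5>t$. By
Theorem~\ref{edges}, $G$ has fewer than $(t-2)|G|$ edges, and hence a vertex of
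degree at most $2t-5$. Theorem~\ref{local} gives $G>K_t$, a contradiction. \eop

\section{Concluding Remarks}\label{remarks}

Theorem~\ref{local} can also be deduced from later work of Kriesell and
Mohr~\cite{KM}, which turns a triangle-free pattern of Kempe chains on five
vertices into a rooted minor. That route moves the work into their theorem, whose
proof uses separate inductive arguments for pendant vertices, for cycles and for
$K_{2,3}$; see~\cite[Appendix~A]{Yu}. Lemma~\ref{split} makes such results
unnecessary, because any two of the Kempe chains we use either are disjoint or are
contracted onto the same vertex $z$. We have not treated the theorems of~\cite{RS}
on $K_8$ with one or two edges deleted.

For larger $t$, Rolek and Song proposed the following substitute for
Theorem~\ref{edges}.

\begin{conj}\label{conj} (Rolek and Song~\cite{RS})
If $G$ has no $K_t$ minor and $\chi(G)\ge t$, then $G$ has at most
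$(t-2)|G|-\binom{t-1}{2}$ edges.
\end{conj}

Their conditional theorem needs no further work.

\begin{thm}\label{final} (Rolek and Song~\cite{RS})
Let $t\ge6$ be an integer for which Conjecture~\ref{conj} holds. If $G$ has no
$K_t$ minor, then $\chi(G)\le2t-6$.
\end{thm}

\pf A minor-minimal counterexample $G$ is $(2t-5)$-contraction-critical. Since
$2t-5\ge t$, it has fewer than $(t-2)|G|$ edges, and hence a vertex of degree at
most $2t-5$. This contradicts Theorem~\ref{local}. \eop

\end{document}
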